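\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{The Lax Conjecture for Ruled Hyperbolic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M12, 14P05, 14N05; Secondary: 90C22}

\begin{document}

\begin{abstract}
We show that hyperbolic hypersurfaces with a degenerate Gauss map are very rigid. If the Gauss fibers have dimension at least three and their focal matrix drops rank in a regular way, then the defining polynomial is itself the determinant of a definite symmetric pencil. A general definite symmetroid of degree $d\geq3$ in at least $d+4$ variables satisfies these hypotheses. With no regularity assumption, we prove that a pointed hyperbolicity cone with irreducible boundary and general faces of codimension $c$ has dimension at most $\binom{c+1}{2}$. If its dimension is at least $\binom{c}{2}+3$, then it is a section of the cone of positive semidefinite $c\times c$ matrices. Both bounds are sharp. We also describe the hyperbolic hypersurfaces with a two dimensional ruling.
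\end{abstract}
\maketitle

\section{Introduction}
The determinant of a definite pencil of real symmetric matrices is a hyperbolic polynomial. Lax \cite{Lax} conjectured that there are no other hyperbolic polynomials in three variables, and this was confirmed in \cite{HV,LPR}. In more variables the statement is false, even for powers of the polynomial \cite{Br}. The weaker Generalized Lax Conjecture, that all hyperbolicity cones are spectrahedral, holds for strictly hyperbolic polynomials \cite{KN} but has been disproved in general \cite{OA}. It remains to understand which geometric properties single out the determinants among all hyperbolic polynomials.

One conspicuous property is that the cone of positive semidefinite matrices has large faces. Accordingly, its algebraic boundary is ruled by large linear spaces. Kummer and Sinn \cite{KS} proposed to study ruled hyperbolic hypersurfaces in general, in part because only very singular cones can compete with the semidefinite cone in optimization. They proved that one dimensional rulings occur only on cones over plane curves, and they found new examples among secant varieties of $M$-curves. Agostini, Kummer and Park \cite{AKP} showed that these secant hypersurfaces are determinantal.

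In this paper, we treat rulings of every dimension and show that, under a rank condition, the ruling forces the polynomial to be a determinant. Let $X\subset\pp^n$ be an irreducible hypersurface whose dual variety has dimension $r$. The general fibers of the Gauss map of $X$ are linear spaces of dimension $f=n-1-r$. Each of them carries a symmetric $r\times r$ matrix of linear forms, the \emph{focal pencil}. We call this pencil \emph{regular} if its determinant is squarefree, its corank is at most one outside codimension three, and its corank is at most two outside codimension four. A general symmetric pencil is regular.

\begin{thm*}
Let $h$ be an irreducible polynomial that is hyperbolic with respect to $e$, with $h(e)>0$. Suppose that $X=\cV(h)$ has $r\geq2$, $f\geq3$ and a regular focal pencil. Then $h$ has degree $r+1$, and $h=\det A(x)$ for a real symmetric linear pencil $A$ such that $A(e)$ is positive definite.
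\end{thm*}

This is the conclusion that Lax asked for, with no power and no cofactor, in arbitrarily many variables. Nothing is assumed about the degree, and no sheaf or contact hypersurface has to be supplied. We now describe the steps of the proof and the other results.

In Section~\ref{sec:dupin}, we show that hyperbolicity imposes a differential equation of third order on the dual variety, which we call the Dupin condition. A first consequence is Theorem~\ref{thm:bound}: unless $X$ is a cone, we have $n\leq r(r+3)/2$. For one dimensional rulings this recovers \cite[Theorem~3.10]{KS}.

In Section~\ref{sec:koszul}, we solve the linearization of the Dupin condition with a Koszul complex. Section~\ref{sec:det} deduces that the dual variety is a projection of the quadratic Veronese variety and proves the theorem above (Theorem~\ref{thm:main}). Over $\C$, the same argument applies to normal hypersurfaces (Theorem~\ref{thm:complex}). Conversely, a general definite symmetroid of degree $d\geq3$ in at least $d+4$ variables satisfies the hypotheses (Example~\ref{ex:general}).

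In Section~\ref{sec:faces}, we show that regularity is automatic when the faces are large. This gives the sharp bounds stated in the abstract and a characterization of the semidefinite cone among hyperbolicity cones (Corollary~\ref{cor:faces}). We also find that secant varieties and joins of curves are the only hyperbolic hypersurfaces in $\pp^4$ with a two dimensional ruling, apart from cones (Corollary~\ref{cor:two}).

Our results are not a criterion for all hyperbolicity cones, and some condition on the focal pencil is needed: there are nonspectrahedral examples with $f$ arbitrarily large (Example~\ref{ex:glue}). The last section lists cases that remain open.

Several of our ideas have precedents in differential geometry. The bound $r(r+3)/2$ and its extremal case are analogues of theorems of Kuiper \cite{Ku} and of Little and Pohl \cite{LP} on tight immersions. The Dupin condition is modeled on the corresponding property of taut submanifolds \cite{Pi}, and it is related to the unramifiedness of real fibered morphisms \cite{KSh}. Focal pencils are classical \cite{AG,FP}, and complex varieties with $r=2$ are studied in \cite{Pio}. Recognizing a Veronese variety from finitely many derivatives goes back to \cite{GH,La}. Here we have to recognize its projections, down to codimension four, where only four quadrics of the second fundamental form survive. Finally, Landsberg, Manivel and Ressayre \cite{LMR} showed that the orbit closure of the full nonsymmetric determinant is a component of a space of hypersurfaces with degenerate dual. In contrast, we do not assume that $X$ is close to a determinant.

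\section{Preliminaries and Definitions}
\subsection{Hyperbolic polynomials and spectrahedra}
Let $V=\C^{n+1}$ with its standard real structure. A real form $h$ on $V$ is \emph{hyperbolic} with respect to $e\in\R^{n+1}$ if $h(e)\neq0$ and $t\mapsto h(x-te)$ has only real roots for all real $x$. We normalize the sign so that $h(e)>0$. The \emph{hyperbolicity cone} $K$ is the closure of the connected component of $\{h\neq0\}\subset\R^{n+1}$ containing $e$. It is convex \cite{Ga}.

Throughout, $h$ is irreducible of degree at least two, and $X=\cV(h)\subset\pp^n$. If $h$ is hyperbolic, then $\partial K$ has dimension $n$. So it is Zariski dense in the affine cone over $X$, and irreducibility over $\R$ implies irreducibility over $\C$. Near a point of $\partial K$ at which $X$ is smooth, the real zero set of $h$ coincides with $\partial K$, and its tangent hyperplanes support $K$.

A \emph{pencil} is a linear map from a vector space to a space $\Sym_d$ of symmetric $d\times d$ matrices. We call $X$ a \emph{symmetroid} if $h=\det A$ for a pencil $A$ on $V$. It is a \emph{definite symmetroid} if $A$ can be chosen real with $A(e)$ positive definite. In that case $K=\{x: A(x)\succeq0\}$, and cones of this form are called \emph{spectrahedral}.

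\subsection{Dual varieties and focal pencils}\label{sec:charts}
Let $Y\subset\pp(V^*)$ be the dual variety of $X$, and put
\[
r=\dim Y\geq1,\qquad f=n-1-r.
\]
We regard elements of $V$ as linear forms on $V^*$. For a smooth point $y\in Y$, let $\Lambda_y\subset V$ consist of those that vanish on the embedded tangent space of $Y$ at $y$. It has dimension $f+1$. By biduality \cite[Chapter~1]{GKZ}, the varieties $X$ and $Y$ have the same conormal variety, and its fiber over $y$ is $\pp(\Lambda_y)$. Thus $\pp(\Lambda_y)\subset X$, and a smooth point of $X$ lies in $\pp(\Lambda_y)$ exactly if its tangent hyperplane is $y$. Moreover, $X$ is a cone if and only if $Y$ lies in a hyperplane.

Fix $y$ and write $\Lambda=\Lambda_y$. Choose $x_0\in V$ not vanishing at $y$ and $x_1,\ldots,x_r\in V$ vanishing at $y$, such that the functions $w_i=x_i/x_0$ are local coordinates on $Y$. Then $V=\langle x_0,\ldots,x_r\rangle\oplus\Lambda$. Let $y(w)$ be the point with coordinates $w$. For $x\in V$, let $\varphi_x(w)$ be the value of $x/x_0$ at $y(w)$. For $\xi\in\Lambda$ we have a Taylor expansion
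\[
\varphi_\xi(w)=w^tQ(\xi)w+F_3(\xi,w)+F_4(\xi,w)+\cdots,
\]
where $F_k$ is a form of bidegree $(1,k)$ on $\Lambda\times\C^r$. We call $Q\colon\Lambda\to\Sym_r$ the \emph{focal pencil} at $y$. It is the second fundamental form of $Y$, and other choices change it by a congruence.

For small $w$, we identify $\Lambda$ with $\Lambda_{y(w)}$ as follows. Let $\rho(w,\xi)$ be $\xi$ minus the unique $x\in\langle x_0,\ldots,x_r\rangle$ for which $\varphi_x$ and $\varphi_\xi$ have the same $1$-jet at $w$. Then the focal pencil at $y(w)$ becomes $\xi\mapsto\frac12\nabla^2\varphi_\xi(w)$. The differential of $\rho$ at $(0,\xi)$ is
\begin{equation}\label{eq:drho}
(\dot w,\dot\xi)\longmapsto\dot\xi-2\sum_{i=1}^r(Q(\xi)\dot w)_i\,x_i.
\end{equation}
It is injective if and only if $Q(\xi)$ is invertible. If $[\xi]$ is a smooth point of $X$, then the Gauss map provides a local left inverse of $\rho$, so $Q(\xi)$ is invertible. In particular, $\det Q\neq0$ for general $y$.

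\begin{Def}
Let $Q\colon\Lambda\to\Sym_r$ be a pencil, where $\dim\Lambda=f+1$. Let $\Sigma_j\subset\pp(\Lambda)$ be the set of complex points at which $Q$ has corank at least $j$. We call $Q$ \emph{regular} if $\det Q$ is nonzero and squarefree, and
\[
\dim\Sigma_2\leq f-3,\qquad\dim\Sigma_3\leq f-4.
\]
A negative bound means that the set is empty. We say that $X$ has a \emph{regular focal pencil} if the focal pencil at a general point of $Y$ is regular.
\end{Def}

The corank is at most the multiplicity of the determinant. So for $f\geq3$, the pencil is regular as soon as $\det Q$ defines a surface with at most isolated double points in a general three-plane.

\begin{Def}
A \emph{simple kernel pair} of $Q$ is a pair $(\xi,v)$ with $v\neq0$ and $Q(\xi)v=0$, such that the differential of $\det Q$ at $\xi$ is nonzero.
\end{Def}

For such a pair, Jacobi's formula shows that $Q(\xi)$ has corank one and that
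\begin{equation}\label{eq:transverse}
v^tQ(\xi')v\neq0\quad\text{for some }\xi'\in\Lambda.
\end{equation}

\subsection{Faces and rulings}\label{sec:rulings}
Let $h$ be hyperbolic, let $a$ be a general point of $\partial K$, and let $y$ be the tangent hyperplane at $a$. We can arrange that $y$ lies in any given nonempty Zariski open subset of $Y$. Since $y$ supports $K$, it does not contain $e$. So we can choose the chart above to be real, with $x_0=e$, and we always do so.

\begin{lem}\label{lem:definite}
The matrix $Q(a)$ is positive definite. The smallest face of $K$ containing $a$ spans $\Lambda_y$, and so it has codimension $r+1$.
\end{lem}
\begin{proof}
The matrix $Q(a)$ is invertible because $X$ is smooth at $a$. For small real $w$, the point $\rho(w,a)$ lies on $\partial K$ and has tangent hyperplane $y(w)$. This hyperplane supports $K$, so $\varphi_a(w)\geq0$. Hence $Q(a)$ is positive definite.

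The real points of $\Lambda_y$ near $a$ lie in $\partial K$, and therefore in the smallest face containing $a$. Conversely, the points of this face near $a$ are smooth points of $\partial K$ supported by $y$, so they lie in $\Lambda_y$.
\end{proof}

By an \emph{$m$-dimensional ruling} of $X$ we mean an irreducible $m$-dimensional family of $(n-1-m)$-planes in $X$, defined over $\R$, such that a general point of $X$ lies on exactly one member. The Gauss fibers form an $r$-dimensional ruling.

\begin{lem}\label{lem:ruling}
If $X$ is hyperbolic and has an $m$-dimensional ruling, then $r\leq m$.
\end{lem}
\begin{proof}
The member through $[a]$ is real by uniqueness. Near $a$, the real cone over it lies in $\partial K$, and hence in the smallest face containing $a$. So $n-m\leq n-r$.
\end{proof}

\section{The Dupin condition}\label{sec:dupin}
If $Q(\xi)v=0$, then $F_3(\xi,v)$ is the coefficient of $t^3$ in $\varphi_\xi(\gamma(t))$ for every arc with $\gamma(0)=0$ and $\gamma'(0)=v$. So its vanishing is unaffected by changing coordinates or multiplying $\varphi_\xi$ by a unit.

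\begin{Def}
The hypersurface $X$ satisfies the \emph{Dupin condition} if, at a general point of $Y$, the form $F_3$ vanishes on all simple kernel pairs of $Q$.
\end{Def}

\begin{lem}\label{lem:cubic}
Let $h$ be hyperbolic with respect to $e$. Let $y$ be a smooth real point of $Y$ at which $e$ does not vanish, and suppose that $Q(a)$ is positive definite for some real $a\in\Lambda_y$. Then $F_3(\xi,\cdot)$ vanishes on $\ker Q(\xi)$ for every real $\xi\in\Lambda_y$.
\end{lem}
\begin{proof}
We first show that for real $x\in V$, every nondegenerate critical point $w$ of $\varphi_x$ is real. For $x'\in V$ near $x$, the critical point persists, and its critical value $\lambda(x')$ is holomorphic in $x'$. The form $x'-\lambda(x')e$ is tangent to $Y$, so $h(x'-\lambda(x')e)=0$. By hyperbolicity, $\lambda$ is real on real vectors. The derivative of $\lambda$ at $x$ in the direction $x_i$ equals $w_i$. Hence $w$ is real.

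Now suppose that the lemma fails for $\xi$. Choose real linear coordinates $w=(u,v)$ such that $w^tQ(\xi)w=u^tSu$ with $S$ invertible, and such that $Q(a)$ is the identity on $\ker Q(\xi)=\{u=0\}$. The cubic $p(v)=F_3(\xi,(0,v))$ is nonzero. Let $v_0$ maximize $p$ on the real unit sphere, and let $\mu=p(v_0)>0$. Then $\nabla p(v_0)=3\mu v_0$.

Let $b$ be the real element of $\langle x_1,\ldots,x_r\rangle$ with $\varphi_b=\mu^{-1}v_0^tv$. As $\epsilon\to0^+$, the functions
\[
\epsilon^{-3}\varphi_{\xi+\epsilon a+\epsilon^2b}(\epsilon^{3/2}u,\epsilon v)
\]
converge uniformly on compact subsets of $\C^r$ to
\[
u^tSu+p(v)+v^tv+\mu^{-1}v_0^tv.
\]
The point $(0,\tau v_0)$ is critical for the limit if $3\mu\tau^2+2\tau+\mu^{-1}=0$. This equation has discriminant $-8$, so $\tau$ is not real. The Hessian at this point is $\diag(2S,\,2I+\tau\nabla^2p(v_0))$. It is invertible, because $\nabla^2p(v_0)$ has real eigenvalues. So the nonreal nondegenerate critical point persists for small $\epsilon>0$, which contradicts the first paragraph.
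\end{proof}

\begin{prop}\label{prop:dupin}
If $X$ is hyperbolic, or if $X$ is a normal complex hypersurface, then $X$ satisfies the Dupin condition.
\end{prop}
\begin{proof}
Let $X$ be hyperbolic and choose $y$ as in Section~\ref{sec:rulings}. By Lemma~\ref{lem:definite}, we can apply Lemma~\ref{lem:cubic} at all real points of $Y$ near $y$. At such a point, $\det Q$ is hyperbolic, so real points are Zariski dense in every component of its zero set. Hence $F_3$ vanishes on all simple kernel pairs, real or not. The set of points of $Y$ with this property is constructible, and we have just seen that it is Zariski dense. So it contains a nonempty open set.

Let $X$ be normal, and suppose that $F_3(\xi,v)\neq0$ for a simple kernel pair at a smooth point $y$. Then $\varphi_\xi$ has a singularity of type $A_2$, which is isolated. So $([\xi],y)$ is isolated in its fiber under the birational morphism from the conormal variety to $X$. By Zariski's Main Theorem, this morphism is a local isomorphism there. This is impossible, since \eqref{eq:drho} is not injective.
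\end{proof}

\begin{thm}\label{thm:bound}
Let $X\subset\pp^n$ be hyperbolic and not a cone. Then the focal pencil at a general point of $Y$ is an injective linear map, and
\[
n\leq\frac{r(r+3)}{2}.
\]
In particular, $n\leq m(m+3)/2$ if $X$ has an $m$-dimensional ruling.
\end{thm}
\begin{proof}
Choose $y$ as in Section~\ref{sec:rulings}. For small real $w$, let $N_w$ be the space of real $x\in V$ such that the $2$-jet of $\varphi_x$ at $w$ vanishes. This is the real kernel of the focal pencil at $y(w)$. Since $y$ is general, the spaces $N_w$ form a real analytic vector bundle. By Lemma~\ref{lem:cubic}, the $3$-jet of $\varphi_x$ at $w$ vanishes for every $x\in N_w$.

Let $x(w)$ be a section of this bundle. Differentiating the equations $(\partial^\alpha\varphi_{x(w)})(w)=0$ for $|\alpha|\leq2$ shows that the partial derivatives of $x(w)$ also lie in $N_w$. So $N_w$ does not depend on $w$, and its elements vanish on $Y$. As $X$ is not a cone, $N_w=0$. We obtain $n-r=\dim\Lambda\leq\binom{r+1}{2}$. The last claim follows from Lemma~\ref{lem:ruling}.
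\end{proof}

\section{Forms that vanish on kernel pairs}\label{sec:koszul}
In this section, $Q\colon\Lambda\to\Sym_r$ is a complex pencil with $r\geq2$ and $\dim\Lambda=f+1$. We write $q(\xi,w)=w^tQ(\xi)w$. Consider the scheme
\[
Z=\{([\xi],[v]): Q(\xi)v=0\}\subset\pp^f\times\pp^{r-1}.
\]
Near a point of corank one, $Q$ is congruent to $\diag(\delta,Q')$ with $Q'$ invertible. So outside $\Sigma_2$, the first projection is an isomorphism of schemes from $Z$ to $\cV(\det Q)$.

\begin{lem}\label{lem:koszul}
Let $Q$ be regular and $f\in\{2,3\}$. Then $Z$ is reduced, and the simple kernel pairs are dense in $Z$. Moreover:
\begin{enumerate}
\item A form of bidegree $(1,k)$ with $k\geq3$ that vanishes on $Z$ equals $G(w)^tQ(\xi)w$ for a vector $G$ of forms of degree $k-1$. For $k=3$, the vector $G$ is unique.
\item Every section of $\cO_Z(0,2)$ is the restriction of a quadratic form in $w$.
\item If $f\geq\min(3,r)$, then no nonzero cubic form in $w$ vanishes on $Z$.
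\end{enumerate}
\end{lem}
\begin{proof}
The part of $Z$ over $\Sigma_2$ is empty if $f=2$, and it is a finite union of lines if $f=3$. So $Z$ has dimension $f-1$ and is a complete intersection of $r$ divisors of type $(1,1)$. In particular, it is Cohen--Macaulay of pure dimension. Since $\det Q$ is squarefree, the simple kernel pairs are dense and $Z$ is generically reduced. Hence $Z$ is reduced.

The ideal sheaf $\cI$ of $Z$ has a Koszul resolution
\[
0\to\cK_r\to\cdots\to\cK_1\to\cI(a,b)\to0,\qquad\cK_j=\cO(a-j,b-j)^{\oplus\binom rj}.
\]
The map $H^0(\cK_1)\to H^0(\cI(a,b))$ is surjective if $H^{j-1}(\cK_j)=0$ for all $j\geq2$. It is injective if $H^{j-2}(\cK_j)=0$ for all $j\geq2$. Also, $H^1(\cI(a,b))=0$ if $H^j(\cK_j)=0$ for all $j\geq1$. For $a<j\leq r$ and $b\geq1$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H^i(\cK_j)\neq0\quad\Longrightarrow\quad i=f\ \text{ and }\ a+f+1\leq j\leq b.
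\end{equation}

For $(a,b)=(1,k)$, this rules out $i=j-1$. If $k=3$, it rules out every $i$, because $f+2>3$. This proves (1). For $(a,b)=(0,2)$, it rules out $i=j$, which proves (2). For $(a,b)=(0,3)$, it requires $f+1\leq j\leq\min(3,r)$. So under the assumption of (3), no $\cK_j$ has any cohomology, and $H^0(\cI(0,3))=0$.
\end{proof}

\begin{prop}\label{prop:prolong}
Let $Q$ be regular and $f\geq\min(3,r)$. Let $E(\xi,w)$ be a form of bidegree $(1,k)$ with $k\geq3$. Suppose that all partial derivatives of $E$ of order $k-3$ in $w$ vanish on all simple kernel pairs.
\begin{enumerate}
\item If $k=3$, then $E=G(w)^tQ(\xi)w$ for a vector $G$ of quadratic forms.
\item If $k=4$, then $E=\gamma(w)\,q(\xi,w)$ for a quadratic form $\gamma$.
\item If $k\geq5$, then $E=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove (1) and (2) for $f\leq3$. Claim (1) is part of Lemma~\ref{lem:koszul}. In (2), the form $E$ vanishes on $Z$ by Euler's identity. So $E=G(w)^tQ(\xi)w$ for a vector $G$ of cubics. The gradient in $w$ at a point $(\xi,v)$ of $Z$ is $Q(\xi)G(v)$, and it vanishes by assumption. Thus $G(v)$ is proportional to $v$ at every simple kernel pair, and the minors $w_iG_j-w_jG_i$ vanish on $Z$. Therefore the quotients $G_i/w_i$ glue to a section of $\cO_Z(0,2)$. By Lemma~\ref{lem:koszul}(2), this section comes from a quadratic form $\gamma$. The cubics $G_i-\gamma w_i$ vanish on $Z$, so they are zero by Lemma~\ref{lem:koszul}(3). This gives $E=\gamma q$.

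Now let $f>3$. Regularity passes to general subspaces of dimension three or four, and a simple kernel pair of such a restriction is a simple kernel pair of $Q$. Fix a general three dimensional subspace $\Lambda_0\subset\Lambda$. For general $\xi$, we obtain $G$ in (1), or $\gamma$ in (2), on the subspace $\Lambda_0+\C\xi$. It is determined by the restriction of $E$ to $\Lambda_0$. This is clear for $\gamma$, and for $G$ it is the uniqueness in Lemma~\ref{lem:koszul}(1). So it does not depend on $\xi$, and the identity holds on all of $\Lambda$.

Let $k=5$. By (2), we have $\partial_iE=\gamma_iq$ for all $i$. Euler's identity gives $E=gq$ for a cubic form $g(w)$, and so
\[
g\,\partial_iq=(\gamma_i-\partial_ig)\,q.
\]
If $g\neq0$, then the logarithmic derivatives of $q(\xi,\cdot)$ do not depend on $\xi$. Then all matrices $Q(\xi)$ are proportional and $\det Q$ is an $r$th power, contrary to regularity. So $E=0$. For $k>5$, this shows that all derivatives of $E$ of order $k-5$ are zero, and again $E=0$.
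\end{proof}

\section{Determinantal representations}\label{sec:det}
\subsection{Four derivatives determine the dual variety}
By a \emph{germ} we mean a linear map $\xi\mapsto\varphi_\xi$ from $\Lambda$ to the holomorphic functions near $0\in\C^r$ whose $1$-jet at $0$ vanishes. We call it a \emph{Dupin germ} if
\[
(\partial_v^3\varphi_\xi)(w)=0
\]
for all small $w$ and all simple kernel pairs $(\xi,v)$ of the pencil $\frac12\nabla^2\varphi(w)$. If $X$ satisfies the Dupin condition, then Section~\ref{sec:charts} gives a Dupin germ at a general point of $Y$.

\begin{lem}\label{lem:compare}
Let $\varphi$ and $\psi$ be Dupin germs with the same quadratic part $w^tQ(\xi)w$. Suppose that
\[
\varphi_\xi(w)-\psi_\xi(w)=E(\xi,w)+O(|w|^{k+1}),
\]
where $E$ has bidegree $(1,k)$ and $k\geq4$. Then all partial derivatives of $E$ of order $k-3$ in $w$ vanish on all simple kernel pairs of $Q$.
\end{lem}
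\begin{proof}
Let $(\xi,v)$ be a simple kernel pair. By \eqref{eq:transverse}, the linear map $(\dot\xi,\dot v)\mapsto Q(\dot\xi)v+Q(\xi)\dot v$ is onto. By the implicit function theorem, every pencil $M$ near $Q$ has a simple kernel pair that depends holomorphically on $M$ and equals $(\xi,v)$ for $M=Q$.

Fix $u\in\C^r$. Let $(\xi_t,v_t)$ and $(\xi_t',v_t')$ be these pairs for the pencils $\frac12\nabla^2\varphi(tu)$ and $\frac12\nabla^2\psi(tu)$. The pencils differ by $O(t^{k-2})$, and hence so do the pairs. Therefore
\[
0=(\partial_{v_t}^3\varphi_{\xi_t})(tu)-(\partial_{v_t'}^3\psi_{\xi_t'})(tu)
=t^{k-3}(\partial_v^3E)(\xi,u)+O(t^{k-2}).
\]
So $(\partial_v^3E)(\xi,u)=0$. By the symmetry of polarization, $(\partial_u^{k-3}E)(\xi,v)=0$. The operators $\partial_u^{k-3}$ span all partial derivatives of order $k-3$.
\end{proof}

We compare $Y$ with varieties parametrized by quadrics. Let $\Gamma=(\Gamma_1,\ldots,\Gamma_r)$ and $\gamma$ be quadratic forms on $\C^r$. Define a germ $\psi=\psi^{\Gamma,\gamma}$ by
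\begin{equation}\label{eq:model}
w=\frac{z-\Gamma(z)}{1+\gamma(z)},\qquad\psi_\xi(w)=\frac{z^tQ(\xi)z}{1+\gamma(z)}.
\end{equation}
This is a Dupin germ. Indeed, subtract from $\psi_\xi$ its $1$-jet at some point and multiply by the unit $1+\gamma(z)$. The result is a polynomial of degree at most two in $z$, so it has no cubic term at that point.

\begin{prop}\label{prop:model}
Let $\varphi$ be a Dupin germ whose pencil $Q$ at the origin is regular, with $r\geq2$ and $f\geq\min(3,r)$. Then $\varphi=\psi^{\Gamma,\gamma}$ for some $\Gamma$ and $\gamma$. They can be chosen real if $\varphi$ is real.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:prolong}(1), the cubic part of $\varphi$ is $2\Gamma(w)^tQ(\xi)w$ for some $\Gamma$. In the real case, we replace $\Gamma$ by its real part. In \eqref{eq:model} we have $z=w+\Gamma(w)+O(|w|^3)$. So $\psi^{\Gamma,0}$ agrees with $\varphi$ up to order three. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:prolong}(2),
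\[
\varphi=\psi^{\Gamma,0}+\gamma q+O(|w|^5)
\]
for a quadratic form $\gamma$, which is real in the real case.

Passing from $\psi^{\Gamma,0}$ to $\psi^{\Gamma,\gamma}$ changes $z$ by $\gamma(w)w+O(|w|^4)$. In degree four, the numerator in \eqref{eq:model} therefore contributes an extra $2\gamma q$, and the denominator contributes $-\gamma q$. Hence $\psi^{\Gamma,\gamma}$ agrees with $\varphi$ up to order four. If the two germs were different, the lowest term of their difference would contradict Lemma~\ref{lem:compare} and Proposition~\ref{prop:prolong}(3).
\end{proof}

\subsection{Constructing the matrix}
\begin{thm}\label{thm:complex}
Let $X$ be an irreducible complex hypersurface with $r\geq2$, $f\geq\min(3,r)$ and a regular focal pencil. If $X$ satisfies the Dupin condition, and in particular if $X$ is normal, then $X$ is a symmetroid of degree $r+1$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:model} at a general point $y\in Y$. Define $A\colon V\to\Sym_{r+1}$ by assigning the following quadratic forms in $(z_0,z)$:
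\begin{equation}\label{eq:A}
x_0\mapsto z_0^2+\gamma(z),\qquad x_i\mapsto z_0z_i-\Gamma_i(z),\qquad\xi\mapsto z^tQ(\xi)z\quad(\xi\in\Lambda).
\end{equation}
By \eqref{eq:model}, the quadratic form $A(x)$ takes the value $(1+\gamma(z))\varphi_x(w)$ at $(1,z)$, for every $x\in V$. So if $x\in\Lambda_{y(w)}$, then $A(x)$ is singular. These spaces sweep out a Zariski dense subset of the cone over $X$. Hence $\det A=hg$ for a form $g$.

Let $C$ be the matrix of $\gamma$. For $\xi\in\Lambda$ we have
\begin{equation}\label{eq:block}
A(\xi+tx_0)=\diag(t,\,Q(\xi)+tC).
\end{equation}
Differentiating the determinant at $t=0$ gives $\det Q=g|_\Lambda\cdot(\partial_{x_0}h)|_\Lambda$. In particular, $g\neq0$.

Suppose that $g$ has positive degree. Then $g|_\Lambda$ is a nonconstant factor of the squarefree form $\det Q$. So there is a simple kernel pair $(\xi,v)$ with $g(\xi)=0$. The kernel of $A(\xi)$ is the plane $P$ spanned by $(1,0)$ and $(0,v)$. The restriction map $x\mapsto A(x)|_P$ from $V$ to $\Sym_2$ is onto: use $x_0$, an $x_i$ with $v_i\neq0$, and the element $\xi'$ of \eqref{eq:transverse}. The quadratic term of $\det A(\xi+x)$ is a nonzero multiple of $\det(A(x)|_P)$, so it has rank three. But both $g$ and $h$ vanish at $\xi$, so this term is a product of two linear forms. This contradiction shows that $g$ is constant.
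\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an irreducible hyperbolic hypersurface with $r\geq2$, $f\geq\min(3,r)$ and a regular focal pencil. Then $X$ is a definite symmetroid of degree $r+1$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:dupin}, Theorem~\ref{thm:complex} applies. Carry out its proof at a general real point $y$ as in Section~\ref{sec:rulings}, with $x_0=e$. Then $A$ is real, and $\det A$ is a nonzero constant multiple of $h$. By Lemma~\ref{lem:definite} and \eqref{eq:block}, the matrix $A(a+te)$ is positive definite for small $t>0$. The point $a+te$ lies in the interior of $K$, which is connected and contains no zero of $\det A$. So $A(e)$ is positive definite. Scaling $A$ by a positive number gives $h=\det A$.
\end{proof}

\begin{rem}
The proof is constructive. The pencil \eqref{eq:A} is obtained from the $4$-jet of $Y$ at one general point by solving two systems of linear equations, first for $\Gamma$ and then for $\gamma$.
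\end{rem}

\begin{ex}\label{ex:general}
Let $d\geq3$, and let $V\subset\Sym_d$ be a general subspace of dimension $n+1\geq d+4$. Let $h$ be the determinant on $V$, which is irreducible by Bertini's theorem. For general $z\in\C^d$, the map $V\to\C^d$, $A\mapsto Az$, is onto. By Jacobi's formula, $Y$ is parametrized by the linear forms $A\mapsto z^tAz$, and this parametrization is generically an immersion. Thus $r=d-1$ and $f=n-d\geq3$.

The space $\Lambda_y$ consists of the matrices in $V$ that annihilate $z$. The focal pencil is the induced family of quadratic forms on $\C^d/\C z$, so it is a general subspace of $\Sym_r$. Symmetric matrices of corank $j$ have codimension $\binom{j+1}{2}$, so this pencil is regular. Hence the hypotheses of Theorem~\ref{thm:main} hold for a general definite symmetroid in this range.
\end{ex}

\section{Large faces and small rulings}\label{sec:faces}
\subsection{Cones with large faces}
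\begin{lem}\label{lem:large}
Let $\Lambda\subset\Sym_r$ be a subspace of codimension $s\leq r-2$ that contains an invertible matrix. Then the inclusion of $\Lambda$ is a regular pencil, and $f\geq r$.
\end{lem}
\begin{proof}
We have $r\geq2$ and $f\geq\binom r2+1\geq r$. For $v\neq0$, let $i(v)$ be the dimension of the cokernel of $\Lambda\to\C^r$, $M\mapsto Mv$. It equals the dimension of the space of all $u$ with $uv^t+vu^t\in\Lambda^\perp$. A nonzero quadratic form has at most two linear factors up to scaling. So the pairs $([u],[v])$ with this property form a set of dimension at most $s-1$. Hence, for $i\geq1$, the locus $\{i(v)=i\}\subset\pp^{r-1}$ has dimension at most $s-i$.

The fiber of the scheme $Z$ from Section~\ref{sec:koszul} over $[v]$ is a linear space of dimension $f-r+i(v)$. So the part of $Z$ over $\{i(v)\geq1\}$ has dimension at most $f-r+s\leq f-2$. Over the complementary open set, $Z$ is a $\pp^{f-r}$-bundle. Every component of $Z$ has dimension at least $f-1$. Therefore $Z$ is irreducible of dimension $f-1$ and generically reduced.

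The scheme $Z$ maps onto the hypersurface $\cV(\det Q)$, which has the same dimension. So the general corank on this hypersurface is one, and $\det Q$ is squarefree. For $j\geq2$, the preimage of $\Sigma_j$ is a proper closed subset of $Z$, with fibers of dimension at least $j-1$. This gives $\dim\Sigma_j\leq f-1-j$.
\end{proof}

\begin{cor}\label{cor:faces}
Let $K\subset\R^N$ be the hyperbolicity cone of an irreducible polynomial $h$ of degree at least two. Suppose that $K$ contains no line, and let $c$ be the codimension of the smallest face containing a general boundary point.
\begin{enumerate}
\item We have $N\leq\binom{c+1}{2}$.
\item If $N\geq\binom c2+3$, then $h$ is the determinant of a definite pencil of size $c$.
\item If $N=\binom{c+1}{2}$ and $c\geq3$, then $K$ is linearly isomorphic to the cone of real positive semidefinite $c\times c$ matrices.
\end{enumerate}
\end{cor}
\begin{proof}
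Since $K$ contains no line, $X$ is not a cone. We have $N=n+1$, and $c=r+1$ by Lemma~\ref{lem:definite}. So (1) is Theorem~\ref{thm:bound}. In (2), the same theorem embeds $\Lambda$ in $\Sym_r$ with codimension $\binom{r+1}{2}-(N-r-1)\leq r-2$. Now apply Lemma~\ref{lem:large} and Theorem~\ref{thm:main}. In (3), the hypothesis of (2) holds. The resulting pencil is injective because $X$ is not a cone, so it is an isomorphism.
\end{proof}

The semidefinite cone attains the bound in (1). The next example shows that (2) is sharp for every $c\geq3$.

\begin{ex}\label{ex:glue}
Let $p(t,u)$ be irreducible of degree $m\geq2$ and hyperbolic with respect to $(1,0)$. Let $M$ be a symmetric matrix of variables of size $k\geq2$, and let $M'$ arise by deleting its first row and column. Put $\sigma=\det M/\det M'$ and
\[
h(M,u)=(\det M')^m\,p(\sigma,u).
\]
This is a form of degree $mk$. It is coprime to $\det M'$, and $\sigma$ can replace $M_{11}$ as a coordinate where $\det M'\neq0$. So $h$ is irreducible. For real $M$ and nonreal $t$, the number $\sigma(M-tI)^{-1}=((M-tI)^{-1})_{11}$ is not real. Hence $h$ is hyperbolic with respect to $(I,0)$.

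The gradient of $\sigma$ is $zz^t$, where $z$ is an arbitrary vector with $z_1=1$. So $Y$ is the closure of the set of points $(zz^t:\alpha)$ with $z_1=1$ and $(1:\alpha)$ on the dual variety of $\cV(p)$. If the latter has dimension $r'$, then $r=k-1+r'$.

Let $p$ define a smooth plane curve. Then $X$ is not a cone, $c=k+1$ and $N=\binom c2+2$, while $\deg h=mk$ is arbitrarily large. So the threshold in Corollary~\ref{cor:faces}(2) cannot be lowered.

Now let $p$ have a nonspectrahedral hyperbolicity cone. One of the irreducible factors of the polynomial in \cite{OA} has this property. The cone of $p$ is the affine slice $M=\diag(t,I)$ of the cone of $h$. So the latter is not spectrahedral either, although $f$ grows quadratically in $k$.
\end{ex}

\subsection{Joins of curves}
\begin{ex}\label{ex:secant}
Let $X\subset\pp^{2r}$ be the secant hypersurface of an elliptic normal $M$-curve, with $r\geq2$. It is hyperbolic of degree $2r+1$ by \cite[Section~5]{KS}. Its Gauss fibers are the spans of $r$ points of the curve, so $f=r-1$. The span of any $r-1$ of these points lies in infinitely many fibers, so $\det Q$ is the product of the $r$ barycentric coordinates. For $r=2$, the focal pencil is regular. Thus Theorem~\ref{thm:main} does not extend to $f=1$.
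\end{ex}

The Dupin condition also recognizes hypersurfaces of this kind. We count secant varieties among the joins.

\begin{prop}\label{prop:join}
Let $X\subset\pp^{2r}$ be hyperbolic, with dual variety of dimension $r$. Suppose that the focal pencil at a general point is congruent to the space of all diagonal matrices. Then $X$ is the join of $r$ irreducible curves, not necessarily distinct.
\end{prop}
\begin{proof}
Work at real points $y(w)$ near a general $y$ as in Section~\ref{sec:rulings}. The $r$ linear factors of the focal determinant are distinct, and they are real by Lemma~\ref{lem:definite}. So the $r$ points of rank one in $\pp(\Lambda_{y(w)})$ are real and depend analytically on $w$.

Let $\xi(w)\in V$ represent one of them. Fix $w$, let $H=\nabla^2\varphi_{\xi}(w)$, let $v\in\ker H$ be real, and put $\dot\xi=\partial_v\xi(w)$. Differentiating the vanishing of the $1$-jet of $\varphi_{\xi(w)}$ at $w$ gives $\dot\xi\in\Lambda_{y(w)}$. Since $H$ has constant rank, its derivative
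\[
\nabla^2\varphi_{\dot\xi}(w)+\partial_v\nabla^2\varphi_\xi(w)
\]
vanishes as a quadratic form on $\ker H$. So does the second summand, by Lemma~\ref{lem:cubic}. Among the diagonal matrices, only the multiples of $H$ vanish on $\ker H$. Hence $\dot\xi$ is a multiple of $\xi$.

For $v\notin\ker H$, the vector $\dot\xi$ does not lie in $\Lambda_{y(w)}$. So the algebraic map $w\mapsto[\xi(w)]$ has rank one, and the closure of its image is an irreducible curve. The join of these $r$ curves contains $X$. It is irreducible of dimension at most $2r-1$, so it equals $X$.
\end{proof}

\begin{cor}\label{cor:two}
Let $X$ be an irreducible hyperbolic hypersurface that is not a cone and has a ruling of dimension at most two. Then $X$ is a plane curve, a surface in $\pp^3$, a join of two curves in $\pp^4$, or the cubic of singular symmetric $3\times3$ matrices in $\pp^5$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:ruling} and Theorem~\ref{thm:bound}, either $r=1$ and $n=2$, or $r=2$ and $3\leq n\leq5$. If $n=4$, the focal pencil is a two dimensional subspace of $\Sym_2$. At the real points considered above it contains a definite matrix. So it is congruent to the diagonal matrices there, and hence at a general point, and Proposition~\ref{prop:join} applies. If $n=5$, then Lemma~\ref{lem:large} and Theorem~\ref{thm:main} show that $X$ is the cubic symmetroid.
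\end{proof}

When the two curves coincide, \cite[Theorem~4.6]{KS} describes exactly which of these joins are hyperbolic.

\section{Open Questions}
The following cases are not reached by our arguments.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold for $f=2$ and $r\geq3$? The only ingredient that fails is Lemma~\ref{lem:koszul}(3).
\item Can regularity be replaced by irreducibility of $\det Q$? More generally, does every hyperbolic hypersurface with squarefree focal determinant have a spectrahedral hyperbolicity cone?
\item For Hermitian and quaternionic determinants, the focal determinant is a square and a fourth power, respectively. Is there an analogue of Theorem~\ref{thm:main} for these multiplicities?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AKP} D.~Agostini, M.~Kummer and J.~Park, \emph{Ulrich sheaves and determinantal representations for higher secant varieties of curves}, arXiv:2607.22247.
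\bibitem{AG} M.~A.~Akivis and V.~V.~Goldberg, \emph{Differential Geometry of Varieties with Degenerate Gauss Maps}, Springer, 2004.
\bibitem{Br} P.~Br\"and\'en, \emph{Obstructions to determinantal representability}, Adv. Math. 226 (2011).
\bibitem{FP} G.~Fischer and J.~Piontkowski, \emph{Ruled Varieties}, Vieweg, 2001.
\bibitem{Ga} L.~G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Ku} N.~H.~Kuiper, \emph{Minimal total absolute curvature for immersions}, Invent. Math. 10 (1970).
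\bibitem{KN} M.~Kummer and T.~Netzer, \emph{The generalized Lax conjecture for strictly hyperbolic polynomials}, arXiv:2609.24542.
\bibitem{KSh} M.~Kummer and E.~Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. 29 (2020).
\bibitem{KS} M.~Kummer and R.~Sinn, \emph{Hyperbolic secant varieties of $M$-curves}, arXiv:2002.00486.
\bibitem{La} J.~M.~Landsberg, \emph{On the infinitesimal rigidity of homogeneous varieties}, Compositio Math. 118 (1999).
\bibitem{LMR} J.~M.~Landsberg, L.~Manivel and N.~Ressayre, \emph{Hypersurfaces with degenerate duals and the geometric complexity theory program}, Comment. Math. Helv. 88 (2013).
\bibitem{Lax} P.~D.~Lax, \emph{Differential equations, difference equations and matrix theory}, Comm. Pure Appl. Math. 11 (1958).
\bibitem{LPR} A.~S.~Lewis, P.~A.~Parrilo and M.~V.~Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005).
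\bibitem{LP} J.~A.~Little and W.~F.~Pohl, \emph{On tight immersions of maximal codimension}, Invent. Math. 13 (1971).
\bibitem{OA} OpenAI, \emph{A nonspectrahedral hyperbolicity cone}, preprint, 2026, \texttt{github.com/openai/math}.
\bibitem{Pi} U.~Pinkall, \emph{Curvature properties of taut submanifolds}, Geom. Dedicata 20 (1986).
\bibitem{Pio} J.~Piontkowski, \emph{Developable varieties of Gauss rank 2}, Internat. J. Math. 13 (2002).
\end{thebibliography}

\end{document}
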